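\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Remark}[theo]{Remark}

\begin{document}
\title{Rigidity of Conformally K\"ahler Quasi-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a compact nontrivial quasi-Einstein manifold of dimension at least six which is conformal to a K\"ahler manifold is a complex projective space or a $\CP^1$-bundle over a K\"ahler-Einstein manifold, and we determine the form of the metric. No relation between the potential and the conformal factor is assumed. We also prove that the L\"u-Page-Pope metrics are the only such metrics with Hermitian Ricci tensor.
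\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,\hat g)$ with a smooth function $f$ is $m$-quasi-Einstein if
\begin{equation}\label{qe}
\Ric_{\hat g}+\mathrm{Hess}_{\hat g}f-\frac1m\,df\otimes df=\lambda\hat g
\end{equation}
for a constant $\lambda$. It is trivial if $f$ is constant. In this paper $0<m<\infty$. For integers $m\ge2$ these manifolds are the bases of Einstein warped products with $m$-dimensional fiber \cite{KK}. The limit $m=\infty$ is the gradient Ricci soliton equation.

K\"ahler geometry supplies many compact solitons, but Case, Shu and Wei \cite{CSW} proved that it supplies no nontrivial compact solution of \eqref{qe} for finite $m$. A conformal change makes a difference. The examples of L\"u, Page and Pope \cite{LPP}, which exist for every $m>1$ \cite{Hall}, are conformally K\"ahler and have Hermitian Ricci tensor \cite{BHJM}. They live on bundles $\mathbb P(L\oplus\mathcal O)$ over a K\"ahler-Einstein manifold $(B,g_B)$, and the K\"ahler metric has the Calabi form
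\begin{equation}\label{calabi}
g=\xi\,g_B+\frac{d\xi^2}{2\Theta(\xi)}+2\Theta(\xi)\,\vartheta^2,\qquad d\vartheta=\pm\omega_B .
\end{equation}
This raises the problem of finding which compact complex manifolds can carry conformally K\"ahler quasi-Einstein metrics.

For Einstein metrics with $n\ge6$ the answer is due to Derdzi\'nski and Maschler \cite{DM1,DM2}. For \eqref{qe}, Maschler \cite{M1} wrote $\hat g=\sigma^{-2}g$ with $g$ K\"ahler. He showed that only projective spaces and $\CP^1$-bundles occur if $\sigma$ is a Killing potential and $f$ is a function of $\sigma$. His later work on the related soliton equations \cite{M2} again assumes functional dependence, since the general equation contains two unrelated Hessians. We remove both assumptions.

\begin{theo}\label{main}
Let $(M,g,J)$ be a compact connected K\"ahler manifold of complex dimension $k+1\ge3$. Suppose $\hat g=\sigma^{-2}g$, $\sigma>0$, satisfies \eqref{qe} with $f$ nonconstant. Then one of the following holds, where $B$ is a compact K\"ahler-Einstein manifold of positive scalar curvature.

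a) $(M,g)$ is a K\"ahler product $S^2\times B$, and $\sigma,f$ are functions on $S^2$.

b) $M=\mathbb P(L\oplus\mathcal O)$ over $B$, $g$ has the form \eqref{calabi}, and $\sigma,f$ are functions of $\xi$.

c) $M=\CP^{k+1}$, and $g,\sigma,f$ are invariant under $U(k+1)$.
\end{theo}

In particular every other compact complex manifold of dimension at least three is excluded as a conformally K\"ahler base of an Einstein warped product with nonconstant warping function and $m\ge2$.

When the Ricci tensor is Hermitian, that is, $J$-invariant, we can identify the metric completely.

\begin{theo}\label{herm}
In Theorem \ref{main} assume also that $\Ric_{\hat g}$ is Hermitian. Then b) holds, $c_1(L)=\theta\,c_1(B)$ with $0<|\theta|<1$, and $\hat g$ is a L\"u-Page-Pope metric.
\end{theo}

Together with the existence results quoted above this gives

\begin{coro}
Let $m>1$. A compact complex manifold of dimension at least three carries a nontrivial conformally K\"ahler $m$-quasi-Einstein metric with Hermitian Ricci tensor if and only if it is one of the bundles in Theorem \ref{herm}.
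\end{coro}

We do not decide which of the cases a), b), c) contain solutions with non-Hermitian Ricci tensor. By Theorem \ref{main} this is a question about a system on $S^2$ or a system of ordinary differential equations. Dimension four is not treated.

The method comes from \cite{CSW}. There the Hessian of $e^{-f/m}$ gives a closed $(1,1)$-form which stays closed after division by $e^{-f/m}$, and this forces it to have rank one. We apply the same observation to both the $(2,0)$ and the $(1,1)$ parts of the equation (Section 2). Section 3 treats Hermitian Ricci tensors. Section 4 shows that $\partial\sigma$ and $\partial f$ are always linearly dependent, and the theorems are proved in Section 5.

\section{Formulas for Conformally K\"ahler Quasi-Einstein Metrics}

Let $M,g,\sigma,f$ be as in Theorem \ref{main}. By \cite{KK} there is a constant $\mu$ with
\[
\Delta_{\hat g}f-|df|^2_{\hat g}=m(\lambda-\mu e^{2f/m}).
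\]
The right side has mean zero for the weight $e^{-f}$. Comparing its values at the maximum and minimum of $f$ gives $\mu>0$ and $\lambda>0$, and shows that it is negative at the maximum. Hence $\pi_1(M)$ is finite \cite{Qian}. We pass to the universal cover, and show at the end that the covering is trivial.

\begin{Remark}\label{analytic}\upshape
All our data are real analytic. For $\hat g$ and $f$ see \cite{HPW}. The curvature of $g$ vanishes on $\Lambda^{2,0}$. Since $k+1\ge3$, the conformal change formula can then be solved for $\hat\nabla d\log\sigma$ in terms of $J$, $d\log\sigma$ and the curvature of $\hat g$. Also $\hat\nabla J$ is determined by $J$ and $d\log\sigma$. So $(J,d\log\sigma)$ solves a total differential system with analytic coefficients and is analytic.

We use this in two ways. First, the auxiliary functions below are quotients of analytic functions on $M$, so an identity between them which holds on an open set holds wherever they are defined. Second, a distribution which is parallel on a connected open set extends to a parallel distribution on $M$. By the de Rham theorem it is tangent to a factor of $M$. It is $J$-invariant, because $M$ has no Euclidean factor. See \cite{KN}.
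\end{Remark}

From now on all operators refer to $g$. Put
\[
\ve=\frac1m,\qquad x=\log\sigma,\qquad y=x-\ve f,\qquad w=e^y,\qquad \varphi=f+2kx .
\]
As in \cite{M2}, the conformal change formulas turn \eqref{qe} into
\begin{equation}\label{eq}
\Ric+\Hess\varphi+\beta=\alpha g,
\end{equation}
where $\alpha$ is a function and
\[
\beta=2k\,dx^2+dx\otimes df+df\otimes dx-\ve\,df^2=(m+2k)\,dx^2-m\,dy^2 .
\]
We use unitary frames. Write $\Box h=h_{i\bar i}=\frac12\Delta h$ and $\Box_\varphi h=\Box h-h_i\varphi_{\bar i}$. The value of $\alpha$ and the equation defining $\mu$ read
\begin{equation}\label{trace}
\re\Box_\varphi x=\tfrac12(\lambda e^{-2x}-\alpha),\qquad
\re\Box_\varphi f=\Lambda:=\tfrac m2e^{-2x}(\lambda-\mu e^{2\ve f}).
\end{equation}
Thus $\Box f=\Lambda<0$ at a maximum point of $f$, and $\Lambda$ vanishes for only one value of $f$. A Killing potential is a real function $h$ with $h_{ij}=0$.

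Let $A=\partial x$, $F=\partial f$, $X=(x_{i\bar j})$, $Y=(f_{i\bar j})$ and $I=(g_{i\bar j})$. Hermitian forms act on $(1,0)$-forms by $(XA)_i=x_{i\bar j}x_j$. We write $A\wedge X$ for $x_ix_{j\bar l}-x_jx_{i\bar l}$. Finally set
\[
a=x_ix_{\bar i},\quad b=x_if_{\bar i},\quad c=f_if_{\bar i},\qquad G=c+2kb,\quad D=a-\ve b .
\]

\begin{lem}\label{formulas}
Where $F\ne0$ there is a complex function $\kappa$ with $\partial\kappa\wedge F=0$ such that
\begin{equation}\label{20}
x_{ij}=\kappa f_if_j-x_ix_j,\qquad f_{ij}=(\ve-2k\kappa)f_if_j-x_if_j-f_ix_j .
\end{equation}
It vanishes identically if and only if $\Ric_{\hat g}$ is Hermitian. Moreover
\begin{equation}\label{gram}
\begin{aligned}
\partial a&=XA-aA+\kappa\bar bF,&\partial\bar b&=XF-\bar bA+((\ve-2k\kappa)\bar b-a)F,\\
\partial b&=YA-bA+\kappa cF,&\partial c&=YF-cA+((\ve-2k\kappa)c-b)F,
\end{aligned}
\end{equation}
\begin{equation}\label{closed}
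\partial\alpha\wedge I+A\wedge(2kX+Y)+F\wedge(X-\ve Y)=0,
\end{equation}
\begin{multline}\label{div}
2\kappa YF+YA-XF-2XA+\partial\alpha+(2\Box x+b-\bar b)A\\
+(2\kappa_{\bar j}f_j+2\kappa\Box f-\kappa\bar G+2D+\bar D)F=0 .
\end{multline}
\end{lem}

\begin{proof}
The $(2,0)$ part of \eqref{eq} says that $w_{ij}=(1+2k\ve)e^{-\ve f}\sigma_{ij}$. On a K\"ahler manifold $w_{ijl}$ and $\sigma_{ijl}$ are totally symmetric. Hence so is $f_l\sigma_{ij}$, and $\sigma_{ij}=\sigma\kappa f_if_j$ for some $\kappa$. This gives \eqref{20}, and \eqref{gram} follows. By \eqref{20}, $\sigma_{ijl}-\sigma\kappa_lf_if_j$ is totally symmetric, so $\partial\kappa\wedge F=0$. The $(2,0)$ part of $\Ric_{\hat g}$ is $2k\sigma_{ij}/\sigma$.

The $(1,1)$-forms of $\Ric$ and $\Hess\varphi$ are closed. So the $(1,1)$-form of $\alpha g-\beta$ is closed, which is \eqref{closed}.

For any complex function $h$, the Ricci identity and \eqref{eq} give
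\begin{equation}\label{ricci}
e^\varphi(e^{-\varphi}h_{ij})_{\bar j}=(\Box_\varphi h)_i+\alpha h_i-\beta_{i\bar j}h_j .
\end{equation}
Take $h=\sigma$. The left side is $\sigma[\kappa YF+(\kappa_{\bar j}f_j+\kappa\Box f+\kappa\bar b-\kappa\bar G)F]$. On the right we have
\[
\Box_\varphi\sigma=\sigma\big[\tfrac12(\lambda e^{-2x}-\alpha)+a-\tfrac12(b-\bar b)\big],\qquad \beta A=(2ka+b)A+DF .
\]
Differentiate using \eqref{gram}, and eliminate $\lambda e^{-2x}-\alpha$ by \eqref{trace}. The result is \eqref{div}.
\end{proof}

Put $E=D+\kappa G$. If $b$ is real, then $\partial b=\partial\bar b$ gives
\begin{equation}\label{comm}
YA-XF=-EF .
\end{equation}

\section{Metrics with Hermitian Ricci Tensor}

The next lemma plays the role of the two dimensional rigidity theorem of \cite{CSW}.

\begin{lem}\label{KW}
Let $h>0$ be a Killing potential on a compact connected K\"ahler manifold with $\partial h\wedge\partial\bar\partial h=0$. Suppose that
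\[
2h\Box h+2(\ell-1)|\partial h|^2=c_1-c_2h^2
\]
for constants $\ell\ne0$, $c_1>0$ and $c_2$. Then $h$ is constant.
\end{lem}

\begin{proof}
Suppose $h$ has range $[h_0,h_1]$ with $h_0<h_1$. Its Hessian has complex rank at most one, so $d|\partial h|^2=\Box h\,dh$ and
\[
2\,d(h^{\ell-1}|\partial h|^2)=h^{\ell-2}(c_1-c_2h^2)\,dh .
\]
Hence $\int_{h_0}^{h_1}h^{\ell-2}(c_1-c_2h^2)\,dh=0$, and $h_0,h_1$ are the only critical values.

Near $\{h=h_i\}$ the field $J\nabla h$ is a rotation with speed $\frac12|c_1/h_i-c_2h_i|$. The gradient flow commutes with $J\nabla h$ and carries orbits near the minimum to orbits near the maximum. So the two speeds agree, which means $c_1=c_2h_0h_1$. With $h=\sqrt{h_0h_1}\,e^t$ the integral condition becomes $\int_{-T}^Te^{\ell t}\sinh t\,dt=0$. This is false for $\ell\ne0$.
\end{proof}

\begin{prop}\label{kzero}
If $\kappa\equiv0$, then $\sigma$ is nonconstant and $w$ is an affine function of $\sigma$.
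\end{prop}

\begin{proof}
Both $\sigma$ and $w$ are Killing potentials, and $K=J\nabla\sigma$ is also Killing for $\hat g$. The trace of the Lie derivative of \eqref{qe} is $\Delta_{\hat g}(Kf)=2\ve\,\hat g(d(Kf),df)$. So $Kf$ is constant, hence zero, and $b$ is real. By \eqref{comm}, equation \eqref{div} becomes
\begin{equation}\label{div0}
\partial\alpha=2XA-2(\Box x)A-2DF .
\end{equation}

Let $C$ be a component of the minimum set of $\sigma$. It is a compact totally geodesic complex submanifold, and $\nabla w$ is tangent to it. Along $C$ we have $\partial\alpha=0$ by \eqref{div0}. Then \eqref{closed} gives $\partial w\wedge\partial\bar\partial w=0$ along $C$. So where $dw\ne0$ the Hessian of $w$ has no normal part, and \eqref{trace} gives
\[
2w\Box w+2(m-1)|\partial w|^2=\mu-\alpha w^2
\]
on $C$. By Lemma \ref{KW}, $w$ is constant on $C$. In particular $C\ne M$, since $f$ is nonconstant.

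At a point of $C$ the Hessians of $x$ and $y$ are Hermitian and commute. Let $P_i\ge0$ and $Q_i$ be their eigenvalues. The $P_i$ are not all zero. The terms of first order in \eqref{div0} and \eqref{closed} give
\[
2P_i\sum_{l\ne i}P_l=(m+2k)P_iP_j-mQ_iQ_j\qquad(i\ne j).
\]
The right side is symmetric in $i,j$, so the left side does not depend on $i$.

If the left side is zero, only one $P_i$ is nonzero. Then $C$ is a hypersurface and the two Hessians are proportional. Otherwise all $P_i$ are positive, and since $k+1\ge3$ they are all equal. Then $Q_iQ_j=P_1^2$ for $i\ne j$, so all $Q_i$ are equal and the Hessians are again proportional. Thus some combination $w-c_0\sigma$ is a Killing potential whose gradient and Hessian vanish at a point. It is therefore constant.
\end{proof}

\section{Dependence of the Potential and the Conformal Factor}

\begin{prop}\label{dep}
We have $A\wedge F\equiv0$.
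\end{prop}

Throughout this section we assume the contrary and work on the dense open set $U$ where $A\wedge F\ne0$. By Proposition \ref{kzero}, $\kappa\not\equiv0$. Let $H=\ker A\cap\ker F\subset T^{1,0}U$. Let $\D_1,\D_2$ be the $(1,0)$ vector fields orthogonal to $H$ and dual to $A,F$.

We will use Cartan's lemma in the following form. Suppose $\sum\theta^i\wedge\Phi_i=0$, with independent $(1,0)$-forms $\theta^i$ and Hermitian forms $\Phi_i$. Then $\Phi_i=\sum c_{ijl}\,\theta^j\otimes\bar\theta^l$, where $c_{ijl}$ is symmetric in $i,j$ and is conjugated when $j,l$ are exchanged. A cyclic permutation has order three and conjugates $c_{ijl}$. So $c_{ijl}$ is real and totally symmetric.

\begin{lem}
The form $\partial\alpha$ vanishes on $H$.
\end{lem}

\begin{proof}
Suppose $Z\in H$ and $Z\alpha\ne0$. Inserting $Z$ in \eqref{closed} gives
\[
(Z\alpha)I=\partial\alpha\otimes g(Z,\cdot)+A\otimes(2kX+Y)(Z,\cdot)+F\otimes(X-\ve Y)(Z,\cdot).
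\]
The right side has rank at most three, so $k=2$. Apply this identity to $A$ and $F$. We find that the values of $XA,YA,XF,YF$ on $Z$ are $\ve,1,1,-4$ times $Z\alpha/(1+4\ve)$. Then \eqref{div} gives $\kappa=(1+2\ve)/8$. By Cartan's lemma $I$ has real coefficients in the coframe $A,F,\partial\alpha$, so $b$ is real.

Let $\zeta$ be either of the two nonreal roots of $\zeta^2-\frac12\zeta+\kappa=0$. By \eqref{20}, $h=e^{x+\zeta f}$ satisfies $h_{ij}=0$. By \eqref{trace}, $\Box_\varphi h=-(\Phi+\zeta\Psi)h$, where
\[
\Phi=\kappa c-a+\tfrac12(\alpha-\lambda e^{-2x}),\qquad\Psi=-\tfrac12G-\Lambda .
\]
Now \eqref{ricci} shows that $\Phi,\Psi$ are locally functions of $(x,f)$, with
\begin{align*}
\Phi_x&=\alpha-\Phi-b-4a,&\Psi_x&=-\Psi-G,\\
\Phi_f&=\kappa\Psi-D,&\Psi_f&=\alpha-\Phi-\tfrac12\Psi-b+\ve c .
\end{align*}
Eliminating $a,b,c,\alpha$ we get
\[
\Psi_x=\Psi+2\Lambda,\qquad\Phi_x=4\Phi_f+\Psi_f+\ve\Psi_x,\qquad
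2\Phi-\Phi_x=\Psi_f-\tfrac12\Psi_x-2\lambda e^{-2x}.
\]
By the first and third equations, $\Phi$ and $\Psi$ are combinations of $e^{-2x},e^x,e^{2x}$ with coefficients depending on $f$. The coefficients of $e^{-2x}$ are
\[
\Psi_0=\tfrac m3(\mu e^{2\ve f}-\lambda),\qquad\Phi_0=\tfrac14(\Psi_0'+\Psi_0-2\lambda).
\]
The second equation then gives $\Psi_0''+\frac52\Psi_0'+(\frac12-2\ve)\Psi_0=\lambda$. The coefficient of $e^{2\ve f}$ on the left is $\frac m3\mu(4\ve^2+3\ve+\frac12)\ne0$, a contradiction.
\end{proof}

We may therefore write $\partial\alpha=-(2kp+q)A-(p-\ve q)F$. By \eqref{closed}, $X$ and $Y$ have eigenvalues $p$ and $q$ on $H$, so $p,q$ are real. Hence $\alpha$, and with it $p,q$, are locally functions of $(x,f)$. Cartan's lemma gives real functions $r_i,u_i$ with
\begin{equation}\label{XY}
\begin{aligned}
X&=pI+r_0A\otimes\bar A+r_1(A\otimes\bar F+F\otimes\bar A)+r_2F\otimes\bar F,\\
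Y&=qI+u_0A\otimes\bar A+u_1(A\otimes\bar F+F\otimes\bar A)+u_2F\otimes\bar F,
\end{aligned}
\end{equation}
\begin{equation}\label{sym}
r_0=2kr_1+u_1+\ve u_0,\qquad r_1=2kr_2+u_2+\ve u_1 .
\end{equation}
Put $\nu=(p,q)^T$ and
\[
t_1=\begin{pmatrix}r_0&r_1\\u_0&u_1\end{pmatrix},\quad
t_2=\begin{pmatrix}r_1&r_2\\u_1&u_2\end{pmatrix},\quad
s_1=-\mathrm{Id},\quad
s_2=\begin{pmatrix}0&\kappa\\-1&\ve-2k\kappa\end{pmatrix}.
\]
The matrices $s_i$ encode \eqref{20} in the same way as the $t_i$ encode \eqref{XY}.

\begin{lem}\label{flat}
The $t_i$ are constant along $H$, and
\[
\nu_x=t_1\nu,\qquad\nu_f=t_2\nu,\qquad\D_1t_2=\D_2t_1,\qquad[t_1,t_2]=0 .
\]
In particular $u_0r_2=u_1r_1$.
\end{lem}

\begin{proof}
Let $\mathbf x=(x,f)^T$, $T=t_1A+t_2F$ and $\Omega=g_{i\bar j}dz^i\wedge d\bar z^j$. Then $\partial\bar\partial\mathbf x=\nu\,\Omega+T\wedge\bar\partial\mathbf x$. This form is closed, so
\[
(\partial\nu-T\nu)\wedge\Omega+(\partial T-T\wedge T)\wedge\bar\partial\mathbf x=0 .
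\]
The first bracket lies in the span of $A,F$. Inserting a vector of $\bar H$ shows that it vanishes. Hence so does the second. Thus the $t_i$ are constant along $H$ and $\D_1t_2-\D_2t_1=[t_1,t_2]$. By \eqref{sym} the $t_i$ are self-adjoint for the constant nondegenerate form $\left(\begin{smallmatrix}2k&1\\1&-\ve\end{smallmatrix}\right)$. So the left side is self-adjoint and the right side is skew-adjoint, and both vanish.
\end{proof}

Set $e_0=\kappa u_0+r_1$ and $e_1=\kappa u_1+r_2$, so that $u_0e_1=u_1e_0$. The $A$-component of \eqref{div} is
\begin{equation}\label{divA}
2(e_0\bar b+e_1c)+u_0\bar D-r_1\bar G+(u_1+1)(b-\bar b)=0 .
\end{equation}
If $b$ is real, the two components of \eqref{comm} are
\begin{equation}\label{pq}
q=r_1G-u_0D,\qquad p=u_1D-r_2G+E .
\end{equation}

\begin{lem}
The function $u_0$ does not vanish identically.
\end{lem}

\begin{proof}
Suppose it does. Lemma \ref{flat} gives $u_1r_1=0$ and $\D_1u_1=0$. Also $\D_1u_2=0$. Indeed, if $u_1\equiv0$ then $\D_1u_2=\D_2u_1=0$. If $r_1\equiv0$ then $\D_1r_2=\D_2r_1=0$, and we use \eqref{sym}.

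The operator $\mathcal P=\D_1+1-u_1$ sends $c,\ b,\ \bar b,\ q,\ \Lambda$ to $0,\ q,\ r_1\bar G,\ q,\ -(1+u_1)\Lambda$. By \eqref{trace},
\[
(k+1)q+(u_1-k)(b+\bar b)+(u_2-1)c=\Lambda .
\]
Applying $\mathcal P$ we obtain
\begin{equation}\label{u0}
(1+u_1)(q+\Lambda)=kr_1\bar G .
\end{equation}
If $r_1\not\equiv0$, then $u_1=0$ and $b$ is real. Now \eqref{pq} and \eqref{u0} give $(k-1)q=\Lambda$. This is impossible, since $\D_1q=0$ and $\D_1\Lambda=-2\Lambda$.

So $r_1=0$, and \eqref{divA} reads $2e_1c+(1+u_1)(b-\bar b)=0$. Here $\D_1e_1=0$, so applying $\mathcal P$ gives $(1+u_1)q=0$. With \eqref{u0} this forces $u_1=-1$, and then $e_1=0$. Hence $\kappa$ is real and $t_i=s_i$. In real terms, with $S=s_1dx+s_2df$,
\[
\Hess\mathbf x=\nu g+S\otimes d\mathbf x,\qquad d\nu=S\nu .
\]
If $\nu\not\equiv0$, the real line spanned by $q\,dx-p\,df$ is parallel. If $\nu\equiv0$, the real plane spanned by $dx,df$ is parallel. Neither is $J$-invariant, contrary to Remark \ref{analytic}.
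\end{proof}

\begin{lem}\label{real}
The functions $b$ and $\kappa$ are real.
\end{lem}

\begin{proof}
We first show that $\kappa$ is real, and that $e_0=e_1=0$ unless $b$ is real.

\smallskip
\emph{Case 1: $\nu\not\equiv0$.} Then $q\not\equiv0$, because $q_x=u_0p+u_1q$. Let $h$ be one of the real functions $a$, $c$, $b+\bar b$. By \eqref{gram}, $\partial h$ lies in the span of $A,F$. So $h_{Z\bar Z}=p\D_1h+q\D_2h$ for unit $Z\in H$, and this number is real. Taking imaginary parts gives
\begin{gather*}
p_f\,\im b+q\,\im(\kappa\bar b)=0,\qquad(q_x+q)\,\im b+2kqc\,\im\kappa=0,\\
(q_f-p_x-\ve q)\,\im b+qc\,\im\kappa-2kq\,\im(\kappa\bar b)=0 .
\end{gather*}
By \eqref{sym}, $p_x=2kp_f+q_f+\ve q_x$. Adding the equations with weights $2k,\ve,1$ gives $(1+2k\ve)qc\,\im\kappa=0$. So $\kappa$ is real.

If $b$ is not real, then $p_f=\kappa q$ and $q_x=-q$. Hence $e_0p+e_1q=\kappa q_x+p_f=0$. Multiplying by $u_0$ gives $e_0q_x=0$, so $e_0=e_1=0$.

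\smallskip
\emph{Case 2: $\nu\equiv0$.} Let $V_i=\D_i-\bar\D_i$. Since \eqref{XY} has symmetric coefficients, $[V_1,V_2]$ lies in $H\oplus\bar H$. It therefore annihilates $\Gamma=\left(\begin{smallmatrix}a&b\\\bar b&c\end{smallmatrix}\right)$. By \eqref{gram}, $\D_i\Gamma=s_i\Gamma+\Gamma t_i^T$, so
\[
V_i\Gamma=(s_i-t_i)\Gamma-\Gamma(s_i-t_i)^* .
\]
Using Lemma \ref{flat}, the equation $[V_1,V_2]\Gamma=0$ says that $W=(V_1s_2+[t_1,s_2])\Gamma$ is skew-Hermitian. With $N=1+2k\ve$ and $\eta=V_1\kappa+\ve e_0$ we compute
\[
V_1s_2+[t_1,s_2]=\begin{pmatrix}-e_0&\eta\\2ke_0&Ne_0-2k\eta\end{pmatrix}.
\]
Eliminating $\eta$,
\[
W_{21}+2kW_{11}=Ne_0\bar b,\quad W_{22}+2kW_{12}=Ne_0c,\quad cW_{11}-\bar bW_{12}=-e_0\det\Gamma .
\]
The first equation gives $W_{12}=-N\bar e_0b-2kW_{11}$. The real part of the second then gives $\re(\bar e_0G)=0$. Multiplying the third by $G$ and taking real parts gives $\re(e_0G)=0$. Thus
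\begin{equation}\label{eG}
\re e_0\,\re G=0,\qquad\im\kappa\,\im b=0 .
\end{equation}

Suppose $\re G\equiv0$, that is, $\nabla\varphi\perp\nabla f$. The real part of $\D_1\re G=0$ is $u_0((1+k\ve)\re b+ka)=0$. It follows that $|\nabla\varphi|^2=N|\nabla f|^2$. At a maximum point of $f$ the two Hessians then anticommute and have the same kernel. So $\Delta f=0$ there, which is false.

Hence $\re G\not\equiv0$ and $\re e_0=0$. If $b$ is real, then $\kappa$ is real by the second equation of \eqref{pq}. If $b$ is not real, then $\kappa$ is real by \eqref{eG}. In both cases $e_0=e_1=0$.

\smallskip
Now suppose that $b$ is not real, and put $\theta=k\kappa-\ve/2$. We have $r_1=-\kappa u_0$ and $r_2=-\kappa u_1$. So Lemma \ref{flat} and $\partial\kappa\wedge F=0$ show that $\kappa$ is constant. The real and imaginary parts of \eqref{divA} are
\[
|A+\theta F|^2=(\theta^2-\kappa)|F|^2,\qquad u_1=\theta u_0-1 .
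\]
In particular $\theta^2>\kappa$. By \eqref{sym}, $u_2=(2\theta^2-\kappa)u_0-2\theta$. The equations $\D_1u_1=\D_2u_0$ and $\D_1u_2=\D_2u_1$ now force $u_0$ to be constant. So $t_1,t_2$ are constant.

Also $p+\theta q=0$, which in Case 1 follows from $q_x=-q$. Hence, on all of $M$, the Hessian of $h=x+\theta f$ is a quadratic expression in $A,F,\bar A,\bar F$ with constant coefficients. At a maximum point of $f$ we have $F=A=0$, so $\Hess h=0$ there. Since $|\nabla h|^2=(\theta^2-\kappa)|\nabla f|^2$, also $\Hess f=0$ there. This is again false.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dep}]
By Lemma \ref{real}, $\partial\kappa=\kappa_1F$ with $\kappa$ real. On $\ker F$ the Hermitian form $\partial\bar\partial\kappa$ equals $\kappa_1Y$, and $Y\ne0$ there when $u_0\ne0$. So $\kappa_1$ is real, and $\kappa$ is locally a function of $f$ wherever $F\ne0$. Write
\[
z=b/c,\qquad A_0=A-zF,\qquad\gamma=|A_0|^2 .
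\]
From \eqref{divA}, \eqref{pq} and Lemma \ref{flat} we get
\begin{equation}\label{three}
q_x=u_0E,\qquad q=2c(ze_0+e_1),\qquad e_0G=q+u_0E .
\end{equation}
We will examine these identities as $\gamma\to0$.

\smallskip
\emph{Step 1: the zeros of $\gamma$.} Let $\Sigma$ be a regular level set of $f$ which meets $U$, and let $o$ be a critical point of $x|_\Sigma$. Solve
\[
\chi''+(\ve-2k\kappa)\chi'+\kappa\chi=0
\]
with $\chi=1$ and $\chi'=-z(o)$ at $f(o)$. By \eqref{20}, $\psi=e^x\chi(f)$ is a nonconstant Killing potential near $o$, and $o$ is a critical point of it. Its critical set $C$ is a complex submanifold.

The field $J\nabla\psi$ preserves $x$ and $f$, since $b$ is real. So along $C$ the vector $\nabla f$ is tangent to $C$, and $\Xi=(\psi_{i\bar j})\ne0$ commutes with $X$ and $Y$. Along $C$ we also have $z=-\chi'/\chi$, and therefore
\begin{equation}\label{riccati}
\frac{dz}{df}=z^2-\ve z+\kappa(1+2kz)=\frac Ec .
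\end{equation}

On $F^\perp$ the form $\Xi$ equals $\psi(X-zY)$. Along a curve leaving $o$ transversally to $C$, the direction of $A_0$ tends to a nonzero element $e$ of the image of $\Xi$, and every such $e$ occurs. By \eqref{XY}, $\Xi$ acts as a scalar on $\{e,F\}^\perp$ for every such $e$. So either $\Xi$ has rank one, or it is a nonzero scalar on $F^\perp$. In both cases $o$ is a local extremum of $x|_\Sigma$. In the second case $p-zq$ is positive near a minimum and negative near a maximum.

Follow the gradient line of $x|_\Sigma$ through a point of $U$. It stays in $U$, and accumulates at a local minimum and at a local maximum. By \eqref{gram} and Lemma \ref{flat},
\[
\D_1(pc-qb)=(r_0+u_1-1)(pc-qb).
\]
So $p-zq$ does not change sign on this line. Hence we can choose $o$ so that $\Xi$ has rank one. Then $C$ is a complex hypersurface.

\smallskip
\emph{Step 2: $\kappa$ is constant.} Near $o$, $\gamma$ is comparable to the square of the distance to $C$. The complex line of $A_0$ tends to the image of $\Xi$, which is invariant under $X$ and $Y$. Rewrite \eqref{XY} in terms of $A_0$ and $F$. We see that $p$, $q$, $\tilde p=r_0\gamma$ and $\tilde q=u_0\gamma$ extend continuously to $C$. On $C$ they satisfy $p=zq$ and $\tilde p\ne z\tilde q$. The off-diagonal entries tend to zero:
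\begin{equation}\label{mixed}
zu_0+u_1=o(\gamma^{-1/2}),\qquad zr_0+r_1=o(\gamma^{-1/2}).
\end{equation}
Multiplying the first equation of \eqref{sym} by $\gamma$ and taking the limit gives
\begin{equation}\label{orth}
(1+2kz)\tilde p+(z-\ve)\tilde q=0\quad\text{on }C .
\end{equation}

Take a curve in a level set of $f$ which leaves $C$ normally, with arclength $\rho$. Along it $|dx/d\rho|$ is comparable to $\rho$, and $dq=\tilde qE\,dx/\gamma$ by \eqref{three}. Since $q$ is bounded, $\tilde qE=0$ on $C$.

If $E\ne0$ on an open subset of $C$, then $\tilde q=0$ there. By \eqref{orth}, $z=-1/2k$ is constant on that subset, which contradicts \eqref{riccati}. So $E=0$ on $C$. By \eqref{riccati}, $z$ is constant on $C$ and $\kappa(1+2kz)=z(\ve-z)$. It follows that $1+2kz\ne0$ and that $\kappa$ is constant. Also $G\ne0$ on $C$, and $\tilde q\ne0$ by \eqref{orth}.

\smallskip
\emph{Step 3: $\kappa=0$.} By \eqref{three},
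\[
qG=2c\,(E+q/u_0)(zu_0+u_1).
\]
Here $E=O(\gamma^{1/2})$ and $1/u_0=O(\gamma)$. So \eqref{mixed} gives $q=0$ on $C$, and hence $p=0$ on $C$. Since $\kappa$ is constant, \eqref{trace} and \eqref{comm} turn the $F$-component of \eqref{div} into
\[
4\kappa\Lambda+2E=p+(2k\kappa-\ve)q+2(e_0a+e_1b).
\]
By \eqref{three},
\[
2(e_0a+e_1b)=zq+2e_0\gamma=zq+\frac{2(q\gamma+\tilde qE)}G ,
\]
which tends to zero at $C$. So $\kappa\Lambda=0$ on $C$. As $f$ is nonconstant on $C$, we get $\kappa=0$. This contradicts $\kappa\not\equiv0$.
\end{proof}

\section{The Classification}

A special K\"ahler-Ricci potential is a nonconstant Killing potential $\xi$ with the following property. At its regular points, all nonzero vectors orthogonal to $\nabla\xi$ and $J\nabla\xi$ are eigenvectors of both $\Hess\xi$ and $\Ric$. We recall the classification in \cite{DM2} (Theorem 29.2 of the arXiv version), in the case we need.

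\begin{theo}[Derdzi\'nski-Maschler]\label{DM}
Let $\xi$ be a special K\"ahler-Ricci potential on a compact K\"ahler manifold of complex dimension $k+1\ge3$. Suppose that the above eigenvalue of $\Hess\xi$ is not identically zero. After an affine change, $\xi$ has range $[\xi_0,\xi_1]\subset[0,\infty)$ and $g$ has the form \eqref{calabi} over a compact K\"ahler-Einstein manifold $B$. The function $\Theta=|\partial\xi|^2$ is positive on $(\xi_0,\xi_1)$ and vanishes at the ends, with $\Theta'(\xi_0)=-\Theta'(\xi_1)=\tau>0$.

If $\xi_0>0$, then $M=\mathbb P(L\oplus\mathcal O)$, where $L$ has curvature $\pm\tau\omega_B$. If $\xi_0=0$, then $M=\CP^{k+1}$ and $g,\xi$ are $U(k+1)$-invariant.
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dep}, $A=zF$ for a complex function $z$ defined where $F\ne0$. Then $X=F\otimes\bar\partial z+zY$, and \eqref{closed} becomes
\[
\partial\alpha\wedge I+(2kz^2+2z-\ve)\,F\wedge Y=0 .
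\]
Since $k+1\ge3$, it follows that $\partial\alpha$ is a multiple of $F$.

Suppose $2kz^2+2z-\ve\equiv0$. Then $z$ is a real constant different from $0$ and $\ve$, the function $x-zf$ is constant, and $\alpha$ is constant. By \eqref{trace}, $\lambda e^{-2x}-\alpha=2z\Lambda$. This is a nontrivial linear relation between $1$, $e^{-2zf}$ and $e^{2(\ve-z)f}$, which is impossible. So on a dense open set, for a real function $q$ and all $Z\in\ker F$,
\[
Y(Z,\cdot)=q\,g(Z,\cdot),\qquad X(Z,\cdot)=zq\,g(Z,\cdot).
\]

Suppose $q\equiv0$. By \eqref{20} the complex line spanned by $F$ is parallel. As in \cite{CSW} the manifold splits, $M=S^2\times B$, and $x,f$ are functions on $S^2$. By \eqref{eq}, $\Ric_B=\alpha g_B$, so $\alpha$ is constant. Integrating the first equation of \eqref{trace} against $e^{-\varphi}$ gives $\alpha>0$. This is a).

Suppose $q\not\equiv0$. Then $z$ is real, so $x$ is locally a function of $f$. By \eqref{20},
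\[
\frac{dz}{df}=z^2-\ve z+\kappa(1+2kz).
\]
This excludes $z\equiv-1/2k$, and shows that $\kappa$ is locally a real function of $f$. Choose locally a nonconstant solution $\xi(f)$ of $\xi''+(\ve-2k\kappa-2z)\xi'=0$. Then $\xi_{ij}=0$, and by \eqref{eq} $\xi$ is a special K\"ahler-Ricci potential. Its Hessian eigenvalue is $\xi'q\not\equiv0$. (This passage to a Killing potential is the one used in \cite{M2}.)

On a simply connected analytic manifold, local Killing fields extend globally \cite{Nomizu}. So $\xi$ extends to a special K\"ahler-Ricci potential on $M$, with $d\xi\wedge df=d\xi\wedge dx=0$. Theorem \ref{DM} now gives b) or c).

To find the sign of the Einstein constant $\mu_B$ of $B$, note that the horizontal Ricci eigenvalue of \eqref{calabi} is $(\mu_B-\Box\xi)/\xi$. So \eqref{eq} gives
\begin{equation}\label{base}
\alpha\xi=\mu_B-\Box_\varphi\xi .
\end{equation}
In case b) we get $\Box_\varphi(\log\xi-2x)=\mu_B/\xi-\Theta/\xi^2-\lambda e^{-2x}$. Integrating against $e^{-\varphi}$ shows that $\mu_B>0$.

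In all three cases $\chi(M,\mathcal O)=1$. This number is multiplicative under finite coverings, so the covering taken in Section 2 was trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
Now $\kappa=0$, and $\sigma$ is nonconstant by Proposition \ref{kzero}.

In case a), \eqref{div0} gives $D=0$, so $w$ is constant. Then \eqref{trace} reads
\[
2\sigma\Box\sigma-2(m+2k+1)|\partial\sigma|^2=\lambda-\alpha\sigma^2 .
\]
This contradicts Lemma \ref{KW} with $\ell=-m-2k$.

In cases b) and c) let primes denote derivatives in $\xi$. The Killing potentials $\sigma$ and $w$ are affine in $\xi$. The horizontal eigenvalues of $X$ and $Y$ are $p=x'\Theta/\xi$ and $q=f'\Theta/\xi$. Equations \eqref{closed} and \eqref{div0} give
\[
-\partial\alpha=(2kp+q)A+(p-\ve q)F=2kpA+2DF .
\]
This says that $x'+y'=2\xi x'y'$. Since $w/\sigma$ is nonconstant, it follows that
\begin{equation}\label{sw}
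\sigma=c_1(1+v),\qquad w=c_2(1-v),\qquad v=c_0\xi,
\end{equation}
with nonzero constants $c_0,c_1,c_2$. Put
\[
W=\xi^k\,|1+v|^{-m-2k-1}\,|1-v|^{m-1},\qquad\lambda_1=\lambda/c_1^2 .
\]
By \eqref{base}, the first equation of \eqref{trace} becomes
\begin{equation}\label{lpp}
(W\Theta)'=\frac{\mu_B(1+v)^2-\lambda_1\xi}{1-v^2}\,W .
\end{equation}

Suppose we are in case c). Then $|v|<1$, and \eqref{base} at $\xi=0$ gives $\mu_B=(k+1)\tau$. Let
\[
P=(1-v^2)\frac{(\xi^2W)'}{\xi W}=k+2-2(m+k)v+kv^2 ,
\]
which is strictly monotone in $\xi$. For some constant $\delta$, equation \eqref{lpp} takes the form
\[
\big(W(\tau\xi-\Theta)\big)'=\frac{\delta\,\xi W}{1-v^2}.
\]
Integrating over $[0,\xi_1]$ shows that $\delta>0$. Evaluating at $\xi_1$ gives $\tau P(\xi_1)=\delta\xi_1$. So $P>0$ and $(\xi^2W)'>0$ on $(0,\xi_1]$, and the integrated equation becomes
\[
\int_0^{\xi_1}\Big(\frac{P(\xi_1)}{P(\xi)}-1\Big)(\xi^2W)'\,d\xi=0 .
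\]
This is impossible because $P$ is strictly monotone.

So we are in case b). Evaluate \eqref{lpp} at the two ends, where $v=v_0$ and $v=v_1$. We get
\[
\frac{\mu_B-\tau}{v_0}+(\mu_B+\tau)v_0=\frac{\mu_B+\tau}{v_1}+(\mu_B-\tau)v_1 .
\]
The interval between $v_0$ and $v_1$ contains none of $0,\pm1$, so $v_0v_1\ne1$. Hence $(\mu_B-\tau)\xi_1=(\mu_B+\tau)\xi_0$. Thus $0<\tau<\mu_B$, and $c_1(L)=\pm(\tau/\mu_B)\,c_1(B)$.

Finally, \eqref{sw} says that $e^{-f/m}=w/\sigma$ is affine in the coordinate $\int\sigma^{-2}d\xi$. This is the ansatz of \cite{LPP}, and \eqref{calabi}, \eqref{sw}, \eqref{lpp} are the L\"u-Page-Pope metrics; compare \cite{BHJM}.
\end{proof}

\begin{Remark}\upshape
Both theorems hold if $\hat g$ is only assumed to be locally conformally K\"ahler. The universal cover is compact and globally conformally K\"ahler, and the argument with $\chi(M,\mathcal O)$ applies unchanged.
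\end{Remark}

\end{document}
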